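# Eliciting Preferences under Any Hereditary Restriction Using Comparison Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Before a group can aggregate its members' rankings of $m$ alternatives, it has to find out what those rankings are. With comparison queries, this takes $\Theta(m\log m)$ queries per agent in general, but only $O(m)$ if preferences are single-peaked. Similar savings have been obtained for other restrictions by algorithms that exploit their particular structure. In this paper, we give one deterministic polynomial-time algorithm for *all* restrictions that are preserved under deleting agents and alternatives. The algorithm is told nothing about the restriction. For every nontrivial restriction defined by finitely many forbidden configurations, it asks $\log_2\varphi(m)+O(m)$ queries per agent, plus a polynomial start-up cost, where $\varphi(m)$ is the size of the largest permitted domain. This matches the counting lower bound up to the additive $O(m)$. In particular, linearly many queries per agent suffice for all domains without Condorcet cycles, and for single-peaked preferences in any fixed number of dimensions. For an arbitrary nontrivial restriction, the cost is linear up to a power of the inverse Ackermann function. The algorithm is also robust: every agent may misplace alternatives, at an optimal price of $O(\log m)$ queries for each one. Finally, we show that a polynomial start-up cost is unavoidable.

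## 1. Introduction

A voting rule takes as input each agent's ranking of the alternatives (her *vote*). When there are many alternatives, agents cannot be expected to produce these rankings unaided. An elicitor can instead ask *comparison queries*, each of which reveals which of two alternatives an agent prefers. For $n$ agents with unrestricted preferences, this amounts to $n$ sorting problems and takes $\Theta(nm\log m)$ queries. (All logarithms are base 2.)

Conitzer (2009) showed that single-peaked preferences need only $O(m)$ queries per agent once one vote is known, even if the alternatives' positions are not. He left two questions open. Which other restrictions, such as multidimensional ones, allow efficient elicitation? And what can be done if *each* agent's preferences only almost satisfy the restriction? We address both questions for all hereditary restrictions at once.

### 1.1 Domain Restrictions

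A *domain* is a nonempty set $D$ of rankings of a finite set $A$ of alternatives. For $T\subseteq A$, let $v[T]$ be the ranking that $v$ induces on $T$, and let $D[T]=\{v[T]:v\in D\}$.

A (hereditary) *restriction* is a family $\mathcal C$ of domains that contains all one-vote domains and is closed under renaming alternatives, deleting votes, and deleting alternatives. It is *proper* if it excludes some domain. It is *$k$-local* ($k\ge2$) if $D\in\mathcal C$ whenever $D[T]\in\mathcal C$ for all $|T|\le k$. Thus, the local restrictions are those defined by finitely many forbidden configurations. We write $\varphi(m)$ for the largest size of a domain in $\mathcal C$ on $m$ alternatives.

The single-peaked, group-separable, and single-crossing restrictions are local (Ballester & Haeringer, 2011; Bredereck et al., 2013). The *Condorcet domains*, in which no three votes form a Condorcet cycle on any three alternatives, form a 3-local restriction.

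The *VC dimension* of $D$ is the largest size of a set $T$ for which $D[T]$ contains all $|T|!$ rankings (Raz, 2000). If $\mathcal C$ excludes a domain on $d+1$ alternatives, then all of its members have VC dimension at most $d$. In particular, the members of a proper $k$-local restriction have VC dimension below $k$.

### 1.2 Preference Elicitation

We think of the electorate as having an underlying domain $D\in\mathcal C$, from which agents may deviate. The *distance* of a vote $w$ from $D$ is the least size of a set $R$ with $w[A\setminus R]\in D[A\setminus R]$. We fix such a set and call its members *misplaced*. Let $r_j$ be the distance of agent $j$'s vote, and let $r=\sum_j r_j$. This covers both of Conitzer's readings of "almost single-peaked": a few agents may vote arbitrarily, and every agent may have her own few exceptional alternatives. (Erdélyi et al., 2017, call the latter *local candidate deletion*.)

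Our main result, Theorem 4, is a deterministic algorithm that knows none of $\mathcal C$, $k$, $D$, and $r$. It finishes with each agent before turning to the next, always returns the correct votes, and runs in time polynomial in $m$ and $n$. For every proper $k$-local restriction, it uses at most

$$n\log\varphi(m)+O\big(nm+r\log m+m^{2k}\big)$$

queries, where the hidden constant depends only on $k$. Even an elicitor that knows $D$, faces no deviations, and has unlimited time needs $n\log\varphi(m)$ queries in the worst case. The following table lists some consequences.

| **restriction** | **queries per agent** |
|---|---|
| none | $\Theta(m\log m)$ |
| any proper local restriction | $\log\varphi(m)+O(m)$ (Theorem 4) |
| any proper restriction | $O(m\,\alpha(m)^{d})$ (Corollary 1) |
| VC dimension at most 3 | $\Theta(m\log\alpha(m))$ (Corollary 1) |
| Condorcet domains | $\Theta(m)$ (Corollary 2) |
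| cardinally or ordinally single-peaked in $\mathbb R^t$ | $\Theta(m)$ (Corollary 2) |

*Table 1: Worst-case number of queries, averaged over a sufficiently large (polynomial) number of agents, when the domain is unknown. Here $\alpha$ is the inverse Ackermann function and $d$ bounds the VC dimension. Each misplaced alternative adds $O(\log m)$ queries.*

Section 3 contains the main step, which determines a vote up to very short blocks using linearly many queries. Section 4 shows that the blocks cannot, in total, be much harder than the counting bound for the whole vote. Section 5 completes the algorithm, and Section 6 gives lower bounds.

## 2. Related Research and the Case of Unlimited Computation

We first review earlier work. We then describe what is possible in exponential time, which provides both a benchmark and a subroutine.

### 2.1 Related Research

Dey and Misra (2016a, 2016b) extended Conitzer's results to preferences that are single-peaked on a known tree, and to single-crossing preferences. For the latter, with an unknown order of the agents, they use $O(nm+m^3\log m)$ queries. Peters and Procaccia (2021) study votes drawn from probabilistic models. Self-improving sorters (Ailon et al., 2011; Cheng et al., 2020) learn from earlier inputs, as we do, but they rely on independence assumptions about the input distribution.

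Fredman (1976) showed that a member of any known domain $D$ can be identified with $\log|D|+2m$ comparisons. His method takes exponential time in general. Kahn and Kim (1995) attained the counting bound up to a constant factor in polynomial time when $D$ consists of the linear extensions of a partial order.

The result closest to ours is that of Opler (2024), who sorts sequences that avoid a fixed permutation pattern in linear time. With the first vote as the reference order, his algorithm handles every restriction that excludes some *two-vote* domain (see Lackner & Lackner, 2017, for this connection to patterns). However, any two votes form a Condorcet domain, are single-crossing, and can be realized by distances in the plane. For these restrictions, no pattern is forbidden relative to the first vote.

We use the following bounds on domain sizes. A domain of VC dimension at most 2 has $2^{O(m)}$ votes (Raz, 2000). The largest domains of VC dimension 3 have $2^{\Theta(m\log\alpha(m))}$ votes, and for fixed $d$, a domain of VC dimension at most $d$ has $2^{O(m\alpha(m)^d)}$ votes (Cibulka & Kynčl, 2012).

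Our proofs adapt several known ideas.

- Counting shattered sets goes back to Pajor (1985). It is used as a potential for prediction by Alon et al. (2021) and, for lists, by Pabbaraju (2026). Subsection 3.1 uses an efficiently computable substitute, discounted as in the weighted majority algorithm (Littlestone & Warmuth, 1994).
- Lemma 4 is a halving argument of the kind used for Davenport–Schinzel sequences (Nivasch, 2010; Cibulka & Kynčl, 2012).
- Reducing to instances small enough for brute force is the strategy of Pettie and Ramachandran (2002) and of Opler (2024).
- Lemma 7 is the analysis of online gradient descent (Zinkevich, 2003), with rounding.

### 2.2 Eliciting with Unlimited Computation

**Lemma 1** (Fredman, 1976; Moran & Yehudayoff, 2016) *Given a distribution $P$ on the rankings of a set $B$, any ranking $\sigma$ with $P(\sigma)>0$ can be elicited using at most $\log(1/P(\sigma))+2|B|$ queries. This takes time polynomial in the size of the table of values of $P$.*

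**Proof**: Insert the alternatives one at a time. Given the ranking so far, $P$ induces probabilities $p_i$ on the possible slots for the next alternative. There is an efficiently constructible binary search tree that reaches slot $i$ within $\log(1/p_i)+2$ comparisons (Gilbert & Moore, 1959). The probabilities of the correct slots multiply to $P(\sigma)$. □

For $B\subseteq A$, let $D_k(B)$ be the set of rankings $\sigma$ of $B$ such that $\sigma[T]\in D[T]$ for all $T\subseteq B$ with $|T|\le k$. It contains $D[B]$. If $\mathcal C$ is $k$-local and $D\in\mathcal C$, then $D_k(B)\in\mathcal C$, so

$$|D_k(B)|\le\varphi(|B|).\tag{1}$$

If $k$ is known and there are no deviations, our query bound is now easy to attain in exponential time. Let $D$ consist of the votes seen so far, and apply Lemma 1 to an equal mixture of the uniform distributions on $D_k(A)$ and on all rankings. A vote outside $D_k(A)$ exhibits a new ranking of at most $k$ alternatives, which happens $O(m^k)$ times. Our contribution is to attain the bound in polynomial time, for all restrictions simultaneously, and in the presence of deviations.

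## 3. Eliciting a Coarse Ranking

In this section, we consider a single agent with vote $w$. We are given a finite set $\mathcal K$ of integers $K\ge2$, each at least twice the previous one. We are also given a *table* $\Phi$ that assigns a ranking $\Phi(T)$ to every set $T$ of alternatives with $|T|\in\mathcal K$. Each entry is a conjecture that the agent does *not* rank $T$ in this way. Our algorithm will either ask few queries or refute many entries. On a first reading, one may take $\mathcal K=\{K\}$.

We work on a set $U\subseteq A$ of size $u\ge2$, and write $\lambda=\lceil\log u\rceil$.

### 3.1 Ruling Out One Interval

Suppose that $w[U]$ has been cut into $K$ consecutive intervals, numbered from the top. An alternative's *true label* is the number of its interval. We begin with a modest goal: given an alternative, name one label that it does not have.

A *labeled set* is a subset of $U$ with a label in $\{1,\dots,K\}$ on each member. A *clash* in a labeled set is a $K$-element subset $T$ in which each alternative's label equals its position in $\Phi(T)$. If the labels are true, then a clash satisfies $w[T]=\Phi(T)$.

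For a labeled set $Y$, call $S\subseteq U\setminus Y$ *free for $Y$* if $Y\cup S$ has no clash, no matter how $S$ is labeled. Let $f(Y)$ be the number of free sets. A free set has fewer than $K$ members, so $f(\emptyset)\le u^K\le 2^{K\lambda}$, and $f(Y)$ can be computed in time $u^{O(K)}$. If $Y$ has no clash, then the empty set is free, so $f(Y)\ge1$. We write $Y+(x,i)$ for $Y$ with $x$ added under label $i$.

**Lemma 2** *For $x\in U\setminus Y$, we have $\sum_{i=1}^K f(Y+(x,i))\le(K-1)f(Y)$.*

**Proof**: Consider a set $S\subseteq U\setminus(Y\cup\{x\})$ that is free for $Y+(x,i)$ for at least one $i$. Then $S$ is free for $Y$, so it contributes $K-1$ to the right side. It contributes at most $K-1$ to the left side, unless it is free for all $K$ values of $i$. In that case $S\cup\{x\}$ is also free for $Y$, and the two sets together contribute $2(K-1)\ge K$ to the right side. □

**Example 1** *Let preferences be single-peaked with respect to $a_1<a_2<a_3<a_4$, and let $K=3$. For each triple, let $\Phi$ rank the leftmost alternative first, the rightmost second, and the middle one last. Let $Y$ give label 1 to $a_1$ and label 2 to $a_4$. Giving label 3 to $a_2$ or $a_3$ creates a clash, so only the empty set is free. The values of $f(Y+(a_2,i))$ for $i=1,2,3$ are $1,1,0$. The smallest value identifies a label that $a_2$ cannot have.*

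Because the table may be wrong, we also allow a few observations to be disregarded, at a price. Define

$$\Psi(Z)=\sum_{Y\subseteq Z,\ |Z\setminus Y|\le\lambda}(2K)^{-|Z\setminus Y|}f(Y).$$

A *guesser* stores a labeled set $Z$, initially empty. Asked about $x\notin Z$, it *rules out* a label $i$ that minimizes $\Psi(Z+(x,i))$. Being asked does not change its state. If $i$ turns out to be the true label of $x$, we may *correct* the guesser, which then adds $(x,i)$ to $Z$. When $|Z|$ reaches $M=4K^2\lambda$, the guesser *reports* a maximal family of pairwise disjoint clashes in $Z$, and empties $Z$.

The sum defining $\Psi$ has at most $\sum_{i\le\lambda}\binom Mi\le(4eK^2)^\lambda$ terms. Hence, every operation takes time $u^{O(K)}$.

**Lemma 3** *A guesser that has reported $c$ sets has been corrected at most $M+4K^3c$ times.*

**Proof**: In $\Psi(Z+(x,i))$, the terms with $x\notin Y$ sum to at most $\Psi(Z)/(2K)$. By Lemma 2, the sum of the other terms, averaged over $i$, is at most $(1-1/K)\Psi(Z)$. So each correction multiplies $\Psi$ by at most $1-1/(2K)$. When $|Z|=M$, we therefore have

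$$\Psi(Z)\le2^{K\lambda}e^{-2K\lambda}<2^{-K\lambda}\le(2K)^{-\lambda}.$$

If deleting at most $\lambda$ members of $Z$ left a set without a clash, that set alone would contribute at least $(2K)^{-\lambda}$. Hence, a maximal disjoint family of clashes covers more than $\lambda$ alternatives. So every $M$ corrections produce more than $\lambda/K=M/(4K^3)$ reported sets. □

### 3.2 Ruling Out Almost All Buckets

We process the alternatives of $U$ one by one. Among those already processed, some are *pivots*, and we know the agent's ranking of these. The others lie in *buckets*, which are the gaps determined by the pivots. We *name* each bucket by the pivot directly above it, using a dummy pivot $\top$ for the top bucket. Finding the bucket of a new alternative by binary search would cost logarithmically many queries. Instead, we use guessers to eliminate all but a constant number of buckets without asking any query.

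A *$K$-frame* is a set $F$ of $K-1$ pivots other than $\top$, together with its own guesser. With respect to $F$, the true label of an alternative is one plus the number of members of $F$ that the agent prefers to it. All alternatives that belong in a given bucket share a label, which we know. We say that $F$ *splits* a list of buckets if all $K$ labels occur in the list. Frames are created only when needed.

```
Shortlist(x, K)

list ← all buckets
while |list| ≥ 4^(K−1) {
  if no K-frame splits list {
    Q ← the names of the top 4^(K−1) buckets in list
    for all (K−1)-element F ⊆ Q − {⊤} that are not yet K-frames
      make F a K-frame, with a new guesser
  }
  F ← the oldest K-frame that splits list
  i ← the label that F's guesser rules out for x
  delete from list all buckets with label i with respect to F
}
return list
```

After frames are created from $Q$, the frame formed by the second through $K$th members of $Q$ splits the list. So $F$ always exists, and every iteration shortens the list. If the true bucket of $x$ is missing from the result, then the guesser that deleted it ruled out a true label, and it can be corrected.

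Each guesser may need up to $M$ corrections before it reports anything. It is therefore essential that there are few frames.

**Lemma 4** *If there are $s$ buckets after all of $U$ has been processed, then at most $s\lambda^{2K-2}4^{K^2}$ $K$-frames were created.*

**Proof**: Number the final pivots, including $\top$, as $0,\dots,s-1$ from the top, and write these numbers as $\lambda$-bit strings. Consider a set $Q$ from which frames were created. Go through the bit positions from the most significant one. At each position, keep only those remaining members of $Q$ that have the more common bit, breaking ties arbitrarily. A single string $z$ survives.

Each step keeps at least half of the remaining members, and $|Q|=2^{2K-2}$. So there are at least $2K-2$ positions at which some member is discarded. Choose exactly $2K-2$ of them. The *signature* of $Q$ consists of $z$ and these positions. There are at most $s\lambda^{2K-2}$ signatures.

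For each chosen position, the strings that first differ from $z$ at that position form an interval of integers. Together with $\{z\}$, this gives disjoint intervals $J_0<J_1<\dots<J_{2K-2}$. They depend only on the signature, and $Q$ meets each of them.

Suppose that frames are later created from a set $Q'$ with the same signature. Choose one member of $Q$ from each of $J_1,J_3,\dots,J_{2K-3}$. These pivots already form a frame at that time. The members of $Q'$ in $J_0,J_2,\dots,J_{2K-2}$ name buckets with labels $1,2,\dots,K$ for this frame. So the frame splits the list from which $Q'$ was taken, a contradiction.

Hence, each signature occurs at most once. Each set $Q$ creates at most $(4^{K-1})^{K-1}\le4^{K^2}$ frames. □

A list returned by Shortlist$(x,K)$ can be *searched* with at most $2K$ queries. A binary search over the names on the list takes at most $2K-2$ queries and leaves at most one candidate bucket. One more query, against the pivot directly below that bucket, shows whether $x$ belongs there.

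We now give the full procedure. Let $L=L(u)=\lambda^{\lceil\log\lambda\rceil}$.

```
Partition(U)

start with one empty bucket, named ⊤, and no frames
for all x ∈ U {
  for all K ∈ 𝒦 with K ≤ λ
    list_K ← Shortlist(x, K)
  search the lists in increasing order of K until x's bucket is found
  if it was not found
    find it by binary search over all pivots
  for all lists that miss x's bucket
    correct the guesser that deleted this bucket from the list
  put x in its bucket
  if this bucket now holds 2L + 1 alternatives
    make its median a pivot, leaving two buckets of size L
}
return the pivots and buckets, in order
```

**Lemma 5** Partition *returns buckets of size at most $2L$ and uses $O(u\lambda)$ queries. For each $K$, the reported $K$-element sets are pairwise disjoint, and each satisfies $w[T]=\Phi(T)$.*

*If $K\in\mathcal K$ and $u$ is sufficiently large in terms of $K$, then all buckets have size at least $L$, and the number of queries is at most $O(Ku)+20K^3\lambda c$, where $c$ is the number of reported $K$-element sets.*

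**Proof**: Splitting a bucket at its median takes $O(L)$ queries (Blum et al., 1973). There are at most $u/L$ splits, so they cost $O(u)$ in total. Because the members of $\mathcal K$ at least double, searching all lists for one alternative takes at most $4\lambda$ queries. The binary search takes at most $\lambda$ more.

For each $K$, each alternative is used in at most one correction. Hence, the reported sets are disjoint. They are clashes under true labels, so they satisfy $w[T]=\Phi(T)$.

For large $u$, we have $K\le\lambda$ and $2L+1\le u$. So a split occurs, every bucket has size at least $L$, and $s\le u/L$. If $\mathrm{list}_K$ contains the true bucket of $x$, then locating $x$ takes at most $4K$ queries. Otherwise, it takes at most $5\lambda$ queries, and the guesser of some $K$-frame is corrected. By Lemmas 3 and 4, the alternatives of the second kind cost at most

$$5\lambda\Big(\frac uL\,\lambda^{2K-2}4^{K^2}\cdot4K^2\lambda+4K^3c\Big)=20K^24^{K^2}\,\frac{\lambda^{2K}}{L}\,u+20K^3\lambda c.$$

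Since $L\ge\lambda^{\log\lambda}$, the first term is at most $u$ for large $u$. □

### 3.3 Making the Buckets Very Small

The algorithm FindCoarseRanking has three rounds. The first round runs Partition$(A)$. Each later round runs Partition on every bucket of size at least 2 left by the previous round. The result is a *coarse ranking*: an ordered partition of $A$ into pivots and buckets that determines $w$ except within buckets.

The function $L$ is nondecreasing, so every final bucket has size at most

$$b=b(m)=2L\big(2L(2L(m))\big).$$

From $\log L(u)=O((\log\log u)^2)$ we get $\log b=O((\log\log\log\log m)^2)$. So $b=(\log\log m)^{o(1)}$, and for large $m$,

$$b!\le2^{b^2}\le\sqrt{\log m}\qquad\text{and}\qquad b^22^b\le\log m.\tag{2}$$

**Theorem 1** FindCoarseRanking *always returns a correct coarse ranking with buckets of size at most $b$, using $O(m\log m)$ queries and time $m^{O(1)}+\sum_{K\in\mathcal K}m^{O(K)}$.*

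*Let $K\in\mathcal K$, and let $\mathcal R$ be the family of reported $K$-element sets. Each $T\in\mathcal R$ satisfies $w[T]=\Phi(T)$, and each alternative lies in at most three members of $\mathcal R$. If $m$ is sufficiently large in terms of $K$, then the number of queries is $O(Km+K^3|\mathcal R|\log m)$.*

**Proof**: Every placement in a bucket is verified by queries, so the output is correct. There are at most $m^{K-1}$ $K$-frames in any call, which gives the time bound. The calls in one round act on disjoint sets. So, by Lemma 5, each alternative occurs in at most three reports, and in particular each set is reported at most three times. For large $m$, every call has $u\ge L(L(m))$, which tends to infinity. Summing the bounds of Lemma 5 over all calls gives the result. □

## 4. Comparing Small Domains with Large Ones

Given a coarse ranking, Lemma 1 and (1) suggest that a bucket $B$ should cost about $\log\varphi(|B|)$ queries. It is not obvious that these costs add up to about $\log\varphi(m)$. A restriction might permit rich domains on a few alternatives, but forbid placing many of them side by side. In this section, we use Theorem 1 to show that, for local restrictions, this effect is worth only $O(m)$ queries.

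We need a variant of Sauer's lemma for lists (compare Daniely et al., 2015; Charikar & Pabbaraju, 2023). Let $W\subseteq X_1\times\dots\times X_N$ for finite sets $X_i$, and let $t_1,\dots,t_N$ be positive integers. A *box* of $W$ consists of a possibly empty set $I$ of coordinates and *sides* $E_i\subseteq X_i$ with $|E_i|=t_i+1$ for $i\in I$, such that every member of $\prod_{i\in I}E_i$ extends to a member of $W$.

**Lemma 6** *$W$ has at least $|W|/\prod_it_i$ boxes.*

**Proof**: We use induction on $N$. The case $N=0$ is immediate. For $a\in X_N$, let $W_a$ consist of the members of $W$ that end in $a$, with the last coordinate removed. A box that belongs to exactly $z\ge1$ of the sets $W_a$ yields $1+\binom z{t_N+1}$ boxes of $W$, namely itself and its extensions by a side in coordinate $N$. Different boxes yield different boxes of $W$. Moreover, $z\le t_N\big(1+\binom z{t_N+1}\big)$, because $\binom z{t_N+1}\ge\max(0,z-t_N)$. So the numbers of boxes of the sets $W_a$ sum to at most $t_N$ times the number of boxes of $W$. Now apply the induction hypothesis to each $W_a$. □

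**Theorem 2** *For every $k$, there is a constant $c_k$ such that every proper $k$-local restriction satisfies*

$$\frac{\log\varphi(u)}u\le\frac{\log\varphi(m)}m+c_k\qquad\text{for all }1\le u\le m.$$

**Proof**: The left side is at most $\log u$, so we may assume that $u$ is large in terms of $k$. Let $b=b(u)$. Take $D\in\mathcal C$ on $u$ alternatives with $|D|=\varphi(u)$. Let $\mathcal K=\{k\}$, and choose $\Phi(T)\notin D[T]$ for every $k$-element set $T$.

On a vote from $D$, FindCoarseRanking reports nothing. By Theorem 1, it then asks at most $cu$ queries, where $c$ depends only on $k$. It is deterministic, so it has at most $2^{cu}$ different outputs on $D$. Let

$$y=\frac{\log\varphi(u)}u-c-2.$$

If $y<0$, we are done. Otherwise, take a set $D'\subseteq D$ of at least $2^{(y+2)u}$ votes that produce the same coarse ranking, with buckets $B_1,\dots,B_N$.

Identify $B_i$ with $\{1,\dots,|B_i|\}$, and let $X_i$ be the set of rankings of this set. Then $D'$ is a subset of $X_1\times\dots\times X_N$. Apply Lemma 6 with $t_i=\lfloor2^{y|B_i|}\rfloor$. Since $\prod_it_i\le2^{yu}$, there are at least $4^u$ boxes.

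Every side is a set of rankings of $\{1,\dots,\beta\}$ for some $\beta\le b$. So there are at most $b2^{b!}$ possible sides. The number of boxes in which no side occurs $k$ times is therefore at most $(u+1)^{kb2^{b!}}$, which by (2) is less than $4^u$ for large $u$. Hence, some box has $k$ sides that all equal the same set $E$ of rankings of $\{1,\dots,\beta\}$, where $|E|>2^{y\beta}$.

Let $E^h$ be the domain on $h$ blocks of $\beta$ alternatives in which the blocks appear in a fixed order, and each block is ranked independently by a member of $E$. The box shows that $E^k$ arises from $D'$ by deleting alternatives and votes, so $E^k\in\mathcal C$. Any $k$ alternatives meet at most $k$ blocks. By locality, $E^h\in\mathcal C$ for *every* $h$.

Take $h=\lceil m/\beta\rceil$, and delete the surplus alternatives from the last block. This gives

$$\varphi(m)\ge|E|^{m/\beta-1}\ge2^{ym}/b!\ge2^{(y-1)m}.$$

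So the inequality holds with the constant $c+3$. □

## 5. Eliciting Complete Preferences

It remains to rank the alternatives within each bucket. Throughout this section, hidden constants may depend on $k$. By (1) and Theorem 2, if $D$ belongs to a proper $k$-local restriction, then the buckets $B$ of any coarse ranking satisfy

$$\sum_B\log|D_k(B)|\le\log\varphi(m)+c_km.\tag{3}$$

### 5.1 Eliciting with Knowledge of the Domain

If the domain is known, there is no start-up cost, and the bound holds for each agent separately.

**Theorem 3** *Let $D$ belong to a proper $k$-local restriction, and suppose that $D[T]$ is given for all $|T|\le k$. Then a vote at (unknown) distance $r$ from $D$ can be elicited in time $m^{O(k)}$, using at most $\log\varphi(m)+O(m+r\log m)$ queries.*

**Proof**: We may assume that $m$ is large. Run FindCoarseRanking with $\mathcal K=\{k\}$ and $\Phi(T)\notin D[T]$. Every reported set contains a misplaced alternative, so $|\mathcal R|\le3r$. By Theorem 1, this stage costs $O(m+r\log m)$.

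For each bucket $B$, enumerate its rankings. Apply Lemma 1 to an equal mixture of the uniform distributions on $D_k(B)$ and on all rankings of $B$. A bucket with no misplaced alternative costs at most $\log|D_k(B)|+3|B|$. Each of the at most $r$ other buckets costs at most $\log(b!)+3|B|$. Now apply (2) and (3). □

### 5.2 Eliciting without Knowledge of the Domain

We now have to learn both the table and the distributions used within buckets. We cannot simply record which rankings of each small set have been seen, because a few deviating agents can exhibit all of them.

For the table, we fix a cyclic order on the rankings of each set $T$. The entry $\Phi(T)$ starts at an arbitrary ranking, and advances by one step after each agent for whom $T$ is reported.

For the buckets, we keep a vector $\theta$ with one coordinate for every ranking of every nonempty subset of $A$. Only the nonzero coordinates are stored. For a ranking $\tau$ of a bucket $B$, let $\chi(\tau)$ be the 0/1 vector that indicates the rankings $\tau[T]$ for $\emptyset\ne T\subseteq B$. We interpret $\theta\cdot\chi(\tau)$ as a penalty on $\tau$.

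```
FindAllRankings()

θ ← 0
for j = 1 to n {
  𝒦 ← {K ∈ {2, 4, 8, …} : m^K ≤ j}
  run FindCoarseRanking on agent j
  for all distinct sets T that were reported
    advance Φ(T) by one step
  for all buckets B {
    P ← the distribution on rankings τ of B with P(τ) ∝ 2^(−⌊θ·χ(τ)⌋)
    σ ← agent j's ranking of B, elicited using P as in Lemma 1
    g ← χ(σ) − Σ_τ P(τ) χ(τ)
    θ ← θ − 2^(−b) g
  }
}
```

The next lemma shows that the learned penalties do almost as well as any fixed ones.

**Lemma 7** *Fix any vector $\theta^*$. For each bucket, let $P^*(\tau)\propto2^{-\theta^*\cdot\chi(\tau)}$. Then, summing over all buckets of all agents,*

$$\sum\log\frac1{P(\sigma)}\le\sum\Big(\log\frac1{P^*(\sigma)}+2\Big)+2^{b-1}\|\theta^*\|^2.$$

**Proof**: Consider one bucket. Let $\tau$ be drawn from $P$, and let $H=\mathbb E\log(1/P(\tau))$. Then

$$\log\frac1{P(\sigma)}-H=\lfloor\theta\cdot\chi(\sigma)\rfloor-\mathbb E\lfloor\theta\cdot\chi(\tau)\rfloor\le\theta\cdot g+1.$$

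On the other hand, by Gibbs' inequality,

$$\log\frac1{P^*(\sigma)}=\theta^*\cdot g+\mathbb E\log\frac1{P^*(\tau)}\ge\theta^*\cdot g+H.$$

So $\log(1/P(\sigma))\le\log(1/P^*(\sigma))+(\theta-\theta^*)\cdot g+1$.

For each $T\subseteq B$, the coordinates of $g$ that belong to $T$ form a difference of two probability vectors. Hence, $\|g\|^2\le2^{b+1}$. With $\theta'=\theta-2^{-b}g$, we have

$$(\theta-\theta^*)\cdot g=2^{b-1}\big(\|\theta-\theta^*\|^2-\|\theta'-\theta^*\|^2\big)+2^{-b-1}\|g\|^2.$$

The last term is at most 1, and the other terms telescope over the buckets. □

**Theorem 4** FindAllRankings *correctly determines any $n$ votes in time polynomial in $m$ and $n$, and asks each agent $O(m\log m)$ queries. Moreover, let $\mathcal C$ be any proper $k$-local restriction, let $D\in\mathcal C$, and let $r$ be the sum of the votes' distances from $D$. Then the total number of queries is at most*

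$$n\log\varphi(m)+O\big(nm+r\log m+m^{2k}\big).$$

**Proof**: Correctness follows from Theorem 1 and Lemma 1, since $P$ is everywhere positive. Within a bucket, an alternative is inserted using fewer than $b$ queries, and $b=O(\log m)$. So each agent is asked $O(m\log m)$ queries.

*Running time.* Every $K\in\mathcal K$ satisfies $m^K\le n$. So the table has polynomial size, and FindCoarseRanking takes polynomial time, with an exponent independent of $k$. A bucket has $O(\log m)$ rankings, by (2). The coordinates of $g$ lie in $[-1,1]$, and there are at most $nm$ updates, so $|\theta\cdot\chi(\tau)|\le nm$ throughout. Hence, the values of each $P$ have a common denominator of $O(nm)$ bits, and so do the coordinates of each update. Each coordinate of $\theta$ is a sum of at most $nm$ such numbers. So exact rational arithmetic takes polynomial time.

For the last claim, we may assume that $m$ is large in terms of $k$, since otherwise $O(m\log m)$ is $O(m)$.

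*The coarse rankings.* Let $K$ be a power of two with $k\le K\le2k-2$. The agents $j<m^K$ cost $O(m^{K+1}\log m)=O(m^{2k})$ in total. For all later agents, $K\in\mathcal K$. Let $\mathcal R_j$ be the family of $K$-element sets reported for agent $j$.

For each $K$-element set $T$, fix a ranking $\pi_T\notin D[T]$. Call a report $T\in\mathcal R_j$ *genuine* if $\Phi(T)=\pi_T$ while agent $j$ is being queried. In that case, agent $j$ ranks $T$ as $\pi_T$, so $T$ contains one of her misplaced alternatives. By Theorem 1, there are at most $3r$ genuine reports in total.

Because $\Phi(T)$ advances cyclically, one of any $K!$ consecutive reports of $T$ is genuine. Therefore,

$$\sum_j|\mathcal R_j|\le K!\Big(\binom mK+3r\Big)\le m^K+3K!\,r.$$

By Theorem 1, the coarse rankings cost $O(nm+r\log m+m^{2k})$ in total.

*The buckets.* Let $\theta^*$ equal $b^2$ at each ranking $\pi$ of a set $T$ with $|T|\le k$ and $\pi\notin D[T]$, and 0 elsewhere. It has at most $2m^k$ nonzero coordinates. By (2),

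$$2^{b-1}\|\theta^*\|^2\le b^42^bm^k\le m^{k+1}.$$

For a bucket $B$, the rankings in $D_k(B)$ have penalty 0 under $\theta^*$, and all others have penalty at least $b^2$. So the normalizing constant of $P^*$ is at most $|D_k(B)|+b!\,2^{-b^2}\le2|D_k(B)|$. It follows that

$$\log\frac1{P^*(\sigma)}\le\log|D_k(B)|+1+\theta^*\cdot\chi(\sigma).$$

The last term is 0 if $B$ contains no alternative misplaced by the current agent. For the at most $r$ other buckets, it is at most $b^22^b\le\log m$. By Lemma 1, Lemma 7, and (3), the buckets cost at most

$$n\log\varphi(m)+(c_k+5)nm+r\log m+m^{k+1}$$

queries in total. Adding the cost of the coarse rankings completes the proof. □

### 5.3 Consequences for Particular Restrictions

Theorem 4 also applies to a restriction that is not local, through any proper local restriction that contains it.

**Corollary 1** *Suppose that $\mathcal C$ excludes some domain on $d+1$ alternatives. Then, for votes at total distance $r$ from a domain in $\mathcal C$,* FindAllRankings *uses $O(nm\,\alpha(m)^d+r\log m+m^{2d+2})$ queries. For the restriction to VC dimension at most 3, the first term becomes $nm\log\alpha(m)$, and this is optimal.*

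**Proof**: The domains of VC dimension at most $d$ form a proper $(d+1)$-local restriction that contains $\mathcal C$. Apply Theorem 4 and the size bounds from Subsection 2.1. Optimality follows from the counting bound. □

For the next corollary, suppose that the alternatives have positions in $\mathbb R^t$. We call a domain *cardinally single-peaked* if each vote ranks the alternatives by Euclidean distance from some point. We call it *ordinally single-peaked* if no vote ranks an alternative below two others when it lies in the axis-parallel box that they span. For $t=1$, these are the usual notions.

**Corollary 2** *Fix $t$. Let $D$ be a Condorcet domain, or be cardinally or ordinally single-peaked with respect to unknown positions in $\mathbb R^t$. For votes at total distance $r$ from $D$,* FindAllRankings *uses $O(nm+r\log m)+m^{O(1)}$ queries.*

**Proof**: In each case, it suffices to place $D$ in a proper local restriction with $\varphi(m)=2^{O(m)}$. Condorcet domains have VC dimension at most 2, so Raz's bound applies.

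In the cardinal case, a comparison is decided by the side of a hyperplane on which the agent's point lies. Any $t+1$ hyperplanes cut $\mathbb R^t$ into fewer than $2^{t+1}$ regions. So no $t+1$ pairs of alternatives are ordered in all $2^{t+1}$ ways. This condition is $(2t+2)$-local, and by the Sauer–Shelah lemma it implies $\varphi(m)\le m^{2t}$.

In the ordinal case, repeated use of the Erdős–Szekeres theorem gives a number $q=q(t)$ such that any $q$ alternatives include three that are monotone in every coordinate. So every $q$-element set has a member that no vote ranks last within the set. This condition is $q$-local. Under it, fewer than $q$ alternatives are ever ranked last overall, so $\varphi(m)\le(q-1)\varphi(m-1)$. □

(When $r=0$, the cardinal case is elementary, because there are only polynomially many distinct votes. The other two cases allow exponentially many.)

## 6. Lower Bounds

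We now show that each term in Theorem 4 is needed. Throughout, we use the fact that distinguishing among $N$ profiles takes at least $\log N$ queries in the worst case, even if queries to different agents can be interleaved.

A largest domain gives $\varphi(m)^n$ profiles, which accounts for the term $n\log\varphi(m)$. A term of order $nm$ can be necessary even when $\varphi$ is polynomial: Conitzer (2009, Theorem 4) proves a lower bound of $nm/2$ for unknown cardinal positions on a line.

For the deviations, let $D$ consist of one vote. Moving $r_j$ fixed alternatives produces $m!/(m-r_j)!\ge(m/e)^{r_j}$ different votes for agent $j$. So $r\log(m/e)$ queries are necessary.

Finally, we turn to the start-up cost. For single-peaked preferences, one known vote makes all later votes cheap. In general, polynomially many agents may pass before the restriction saves more than a constant factor.

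**Theorem 5** *Fix $t\ge1$. For infinitely many $m$, there is an $n\ge m^{t/4}$ such that eliciting $n$ votes requires $\Omega(nm\log m)$ queries, even if the votes are known to form a domain of VC dimension at most $2t+3$. For $t=1$, this holds even if they are known to be single-crossing with respect to a known order of the agents.*

**Proof**: Let $q$ be a large even number. The alternatives are the integer pairs $(x,y)$ with $1\le x\le q$ and $1\le y\le q^{2t}$, so $m=q^{2t+1}$. There is one agent for each polynomial $p(x)=c_1x+\dots+c_tx^t$ with integer coefficients $0\le c_i\le q^t/(2t)$. So $n\ge m^{t/3}/(2t)^t\ge m^{t/4}$. Agent $p$ ranks the alternatives by decreasing utility $y-p(x)$, and breaks ties arbitrarily.

We have $0\le p(x)\le q^{2t}/2$ for $1\le x\le q$. So each of the utilities $1,\dots,q^{2t}/2$ is shared by exactly $q$ alternatives. Each agent therefore has at least $(q!)^{m/(2q)}$ possible votes, independently of the others. Hence, at least $(nm/2)\log(q/e)=\Omega(nm\log m)$ queries are needed.

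It remains to bound the VC dimension of each such profile. Map $(x,y)$ to $(x,x^2,\dots,x^t,y)\in\mathbb R^{t+1}$, so that all utilities become linear. Consider any $2t+4$ alternatives. By Radon's theorem, $t+3$ of them can be divided into sets $T_1$ and $T_2$ whose images have intersecting convex hulls. Let $T_0$ consist of the remaining $t+1$.

Suppose that agent $p$ ranks all of $T_1$ above all of $T_0$, and all of $T_0$ above all of $T_2$. Since the hulls intersect, her least utility on $T_1$ is at most her greatest utility on $T_2$. So all members of $T_0$ have the same utility $z$. They then have distinct first coordinates, and $p+z$ is the unique polynomial of degree at most $t$ through them. This determines $p$, because $p(0)=0$. So at most one agent ranks the $2t+4$ alternatives in this way. But at least two rankings have this form, so one of them does not occur.

For $t=1$, the difference in utility between two alternatives is a nonzero affine function of $c_1$. If the agents are ordered by $c_1$, each pair therefore changes order at most once, which is the single-crossing condition. □

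The domains of VC dimension at most $2t+3$ form a $(2t+4)$-local restriction with $\log\varphi(m)=o(m\log m)$. Hence, the term $m^{2k}$ in Theorem 4 cannot be replaced by $m^{o(k)}$.

## 7. Conclusions

We showed that the savings known for single-peaked preferences extend, up to inverse-Ackermann factors, to every proper hereditary restriction. One polynomial-time algorithm obtains them without being told the restriction or the domain. For local restrictions, its cost per agent in a large electorate is within $O(m)$ of the counting bound. Each misplaced alternative costs $O(\log m)$ additional queries, whether the deviations are concentrated in a few agents or spread over all of them. The start-up cost is polynomial, and its exponent is optimal up to a constant factor.

These results are asymptotic. Our constants are very large, and algorithms designed for a specific restriction can have much smaller start-up costs. Future research includes finding a practical algorithm with similar guarantees, and determining the exact start-up cost for Condorcet domains. We also do not know whether the additive $O(m)$ can be made independent of $k$ in polynomial time, as it can in exponential time. Finally, we charge for a misplaced alternative regardless of how far it moves. It would be useful to have a bound that charges less for many small displacements.
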